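# Quasinormal spectrum, stability and greybody factors of the four-dimensional $z=0$ Lifshitz black hole for all multipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study test scalar fields on the spherical $z=0$ Lifshitz black hole of conformal gravity. For minimal coupling we derive an exact quantization condition and an exact greybody factor for every multipole and every nonextremal black hole, and we determine all highly damped modes. Whether infinitely many of these modes oscillate depends on an arithmetic property of the Hawking temperature. We also find the sharp stability region in mass and curvature coupling, which shows that a previously reported instability does not occur. Finally, we prove a sharp $t^{-3/2}$ decay law for data without symmetry.

## I. Introduction

Lifshitz spacetimes were proposed as gravity duals of fixed points with anisotropic scaling $t\to\chi^zt$, $\vec x\to\chi\vec x$ [1]. Black holes with these asymptotics describe thermal states, and their quasinormal frequencies (QNFs) govern the return to equilibrium. Four-dimensional conformal gravity contains a family of such black holes with $z=0$, labelled by a length $\ell$ and a parameter $\lambda$ [2].

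Scalar perturbations of this family were studied by Catalán, Cisternas, González and Vásquez [3]. For minimal coupling they obtained QNFs and greybody factors in the two cases where the radial equation is hypergeometric: the multipole $l=0$, and the single black hole $\lambda=-\ell^2$. They concluded that massive fields are unstable, that the extremal black hole has no quasinormal modes, and that absorption does not depend on $l$. For conformal coupling they found damped modes, exactly at $\lambda=-\ell^2$ and numerically at some other values. A similar instability was reported in three dimensions [4]. Later work treated $\lambda=-\ell^2$ in a near-horizon approximation [5], and a hairy $z=0$ solution that is again hypergeometric [6]. To our knowledge the general case has remained open.

In general the radial equation is of Heun type. Its connection coefficients can be expanded in conformal blocks [7,8], and scattering data are known to be related to composite monodromies [9,10]. Highly damped modes are usually obtained by formal matching along Stokes lines [11,12], which also gives $n^{-1/2}$ corrections [13]. We use both monodromy ideas. Here the monodromy at the curvature singularity is unipotent, which allows us to compute the composite trace exactly and to estimate it with controlled errors.

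Set $\ell=1$. Let $m$ be the mass of the field, $\xi$ its curvature coupling and $T$ the Hawking temperature, and define
$$
\mu^2=m^2+\tfrac14-\tfrac32\xi .
$$
Our results are the following.

1. All black holes of the family are stable if and only if $\xi\ge0$ and $\mu^2\ge0$. For minimal coupling the sharp condition, for each black hole, is $m^2\ge-1/4$.
2. For a stable minimally coupled field, every $l$ and every nonextremal $\lambda$, the QNFs are exactly the zeros of the explicit function (12). The same function gives the greybody factor (28).
3. In that setting let $l\ge1$ and $\lambda\ne-1$. The high overtones form two towers. If $4\pi T$ is a rational number whose reduced numerator or denominator is even, all but finitely many modes are purely damped. Otherwise infinitely many oscillate, with the sharp envelope (24).
4. On every nonextremal black hole, for $\xi\ge0$ and $\mu>0$, smooth compactly supported data produce the explicit $t^{-3/2}$ tail (27). For $\mu=0$ the decay is faster than any power.

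We also show that the three conclusions of [3] quoted above must be corrected.

Section II describes the background. Section III treats stability, the quasinormal modes and the late-time behavior. Section IV gives the reflection and transmission coefficients, and Sec. V concludes.

## II. The $z=0$ Lifshitz black hole in conformal gravity

The metric is [2]
$$
-f\,dt^2+\frac{4\,dr^2}{r^2f}+r^2d\Omega^2,\qquad f=1+\frac{\lambda}{r^2}+\frac{\lambda^2-1}{3r^4},\qquad -2\le\lambda<1 .
$$
With $y=r^2$ we write
$$
\Delta=y^2f=(y-y_+)(y-y_-),\qquad y_\pm=\frac{-\lambda\pm d}{2},\qquad d=\sqrt{\frac{4-\lambda^2}{3}} .
$$
The event horizon is at $y_+$ and the curvature singularity is at $y=0$. The case $\lambda=-2$ is extremal. For $\lambda>-2$ we define
$$
\nu=\frac d{y_+}=4\pi T,\qquad \rho=\frac{y_-}{d}=\frac1\nu-1>-1,\qquad \sigma=1+2\rho .
$$
As $\lambda$ increases, $\nu$ runs over $(0,\infty)$, and $\nu=1$ at $\lambda=-1$.

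The Ricci scalar satisfies
$$
\mathcal R+\frac32=\frac{(4-\lambda)y-3y_+y_-}{2y^2}>0\qquad(y\ge y_+). \tag{1}
$$
Indeed, the numerator is at least $y_+(4+y_+-2y_-)$, and $y_-\le1$.

## III. Quasinormal modes and stability

We consider $(\Box-m^2-\xi\mathcal R)\psi=0$. With $\psi=e^{-i\omega t}R(y)Y_{lj}$ and $\kappa=l(l+1)$, this becomes
$$
(\Delta R')'+\Big(\frac{\omega^2y^2}{\Delta}-\frac\kappa y-m^2-\xi\mathcal R\Big)R=0 . \tag{2}
$$
In terms of $u=rR$ and the tortoise coordinate $s$, defined by $ds=y\,dy/\Delta$, it reads $H_lu=\omega^2u$, where
$$
H_l=-\partial_s^2+V_l,\qquad V_l=f\Big(\frac f4+\frac y2\,\partial_yf+\frac\kappa y+m^2+\xi\mathcal R\Big).
$$
The potential is a polynomial in $1/y$. It vanishes at the horizon and tends to $\mu^2$ at infinity.

**Boundary conditions.** Let $\lambda>-2$, $\mu^2\ge0$ and $k^2=\omega^2-\mu^2$. The ingoing and outgoing Frobenius solutions are
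$$
u_h=e^{-i\omega s}\big(1+O(e^{\nu s})\big)\quad(s\to-\infty),\qquad u_\infty=e^{iks}\big(1+O(e^{-s})\big)\quad(s\to+\infty).
$$
The Green function is $G=u_h(s_<)u_\infty(s_>)/W$, with $W=u_h'u_\infty-u_hu_\infty'$. To keep track of the sign of $k$ we use the standard uniformizing variable $w=\omega+k$, so that
$$
\omega=\tfrac12(w+\mu^2/w),\qquad k=\tfrac12(w-\mu^2/w).
$$
The normalized Wronskian
$$
J(w)=\frac{W}{\Gamma(1-2i\omega/\nu)\,\Gamma(1-2ik)} \tag{3}
$$
is holomorphic for $w\neq0$, and is entire if $\mu=0$. Two regions matter.

- The *physical sheet* is $\operatorname{Im}w>0$, $|w|>\mu$. There $\operatorname{Im}\omega>0$ and $\operatorname{Im}k>0$. Its boundary $\mathcal C$ covers the real $\omega$ axis once.
- The *quasinormal sheet* is $\operatorname{Im}w<0$, $|w|>\mu$. It is reached by crossing the real axis at $|\omega|>\mu$, and it covers the lower half $\omega$ plane once.

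The QNFs are the zeros of $J$ on the quasinormal sheet.

### A. Stability

We call the field stable if $H_l\ge0$ for all $l$. By the spectral theorem, this is equivalent to the absence of exponentially growing solutions of finite energy. For compactly supported $u$,
$$
\langle u,H_lu\rangle=\int_{y_+}^\infty\Big[\Delta|R'|^2+\Big(\frac\kappa y+m^2+\xi\mathcal R\Big)|R|^2\Big]dy . \tag{4}
$$
Put $\eta=y-y_+$, so that $\Delta=\eta^2+d\eta$. The integrand equals
$$
\Big|\eta R'+\frac R2\Big|^2+d\eta|R'|^2+\Big[\frac\kappa y+\mu^2+\xi\Big(\mathcal R+\frac32\Big)\Big]|R|^2-\frac12\big(\eta|R|^2\big)' . \tag{5}
$$
By (1), $H_l\ge0$ whenever $\xi\ge0$ and $\mu^2\ge0$, including the extremal case. If $\mu^2<0$, the essential spectrum of $H_l$ contains $[\mu^2,\infty)$, and the field is unstable.

Now let $\xi<0$ and $l=0$, and put $y=y_+Y$. As $\lambda\to1$ we have $y_+\to0$ and $y_-\to-1$. For a fixed test function $R(Y)$, the form (4) then tends to
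$$
\int_1^\infty\Big[(Y-1)|\partial_YR|^2+\frac{3\xi}2\Big(\frac1Y+\frac1{Y^2}\Big)|R|^2\Big]dY .
$$
Take $R=\chi(L^{-1}\ln Y)$ with $0\ne\chi\in C_c^\infty(0,\infty)$. The first term is $O(1/L)$, while the second is negative and of order $L$. Sufficiently small black holes are therefore unstable, whatever the value of $m$. We conclude that

$$
\boxed{\text{all black holes of the family are stable}\iff \xi\ge0\ \text{ and }\ m^2\ge\tfrac32\xi-\tfrac14 .} \tag{6}
$$

For $\xi\ge0$ the mass bound is sharp for each $\lambda$ separately. The conformal field, $m=0$ and $\xi=1/6$, saturates it.

We shall also need that, under (6) and for $\lambda>-2$,
$$
W\ne0\quad\text{on the closed physical sheet.} \tag{7}
$$
There are three cases.

- For $\operatorname{Im}\omega>0$, a zero would give an eigenvalue of $H_l$ outside $[0,\infty)$.
- For real $\omega\neq0$, a zero would give $u_h=c\,u_\infty$. Conservation of $\operatorname{Im}(\bar uu')$ then gives $-\omega=|c|^2\operatorname{Re}k$, which is impossible because $\omega\operatorname{Re}k\ge0$.
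- For $\omega=0$, a zero would give a solution regular at $y_+$ with $R=y^{-1/2-\mu}(1+O(1/y))$. Multiply (2) by $\bar R$, integrate, and use (5). The boundary term $\Delta\bar RR'+\eta|R|^2/2$ vanishes at both ends, even for $\mu=0$. Hence $R'=0$, a contradiction.

### B. Quasinormal modes for minimal coupling

In this subsection $\xi=0$ and $m^2\ge-1/4$. Unless stated otherwise, $\lambda>-2$.

#### 1. General case: the quantization condition

Assume first that $\rho\ne0$ and that $\omega$ is generic. Equation (2) has four regular singular points. A loop around the arc $[y_+,\infty]$ is homotopic, up to orientation, to a loop around the segment joining $y_-$ to $0$. The monodromy $M$ has unit determinant, so its trace can be computed on either side.

*Exterior side.* Let $\alpha=-ik$ and $\beta=-i\omega/\nu$, and write
$$
u_h(\pm\omega)=A_\pm u_\infty(\mp k)+B_\pm u_\infty(\pm k).
$$
Taking Wronskians gives
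$$
A_+A_-=\frac{W(w)W(-w)}{4k^2},\qquad A_+A_--B_+B_-=\frac\omega k .
$$
The solutions $u_h(\pm\omega)$ and $u_\infty(\pm k)$ diagonalize the two local monodromies, with eigenvalues $e^{\pm2\pi i\beta}$ and $e^{\pm2\pi i\alpha}$. The trace of the product is therefore
$$
\frac{2k}\omega\big[A_+A_-\cos2\pi(\alpha-\beta)-B_+B_-\cos2\pi(\alpha+\beta)\big].
$$
Passing to $R=y^{-1/2}u$ reverses its sign. Using (3) and the reflection formula for $\Gamma$, we obtain
$$
\operatorname{tr}M=-2\cosh2\pi(k+\omega/\nu)+\frac{4\pi^2}\nu J(w)J(-w). \tag{8}
$$

*Interior side.* Put $x=1-y/y_-$, $p=x(1+\rho x)$, $\theta=-i\rho\omega$ and $K=\kappa/d$. Equation (2) becomes
$$
(pR')'=\Big[\frac{\theta^2(1-x)^2}{p}+\rho m^2+\frac K{1-x}\Big]R . \tag{9}
$$
Its Frobenius solutions at $x=0$ are
$$
\varphi_\pm=x^{\pm\theta}(1+\rho x)^{\pm i\omega/\nu}\,h(\pm\omega;x),\qquad h(\omega;x)=\sum_{n\ge0}h_nx^n,
$$
where $h_0=1$ and
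$$
(n+1)(n+1+2\theta)\,h_{n+1}=K\sum_{j=0}^nh_j+\big[(2n+1)\theta-\rho\,(n^2+n-m^2)\big]h_n .
$$

The point $x=1$ is the curvature singularity, and the exponents there are $0$ and $1$. Let $v=(1-x)+O((1-x)^2)$ be the analytic solution. Every solution has a finite value $R(1)$ and has the form
$$
R=\frac{K\,R(1)}{1+\rho}\,v\,\ln(1-x)+\text{analytic}.
$$
We may therefore define the entire function
$$
S(\omega)=\frac{h(\omega;1)}{\Gamma(1-2i\rho\omega)} .
$$
For $|\rho|<1$ we have $h_n=O(n^{-2})$ and $h(\omega;1)=\sum_n h_n$. For $\rho\ge1$ one re-expands $h$ in powers of $(1+\rho)x/(1+\rho x)$, and that series converges absolutely at $x=1$.

Write $\{R_1,R_2\}=p\,(R_1R_2'-R_1'R_2)$. Then $\{\varphi_+,\varphi_-\}=-2\theta$ and $\{R,v\}=-(1+\rho)R(1)$, so
$$
v=\frac{1+\rho}{2\theta}\big[\varphi_+(1)\,\varphi_--\varphi_-(1)\,\varphi_+\big].
$$
Let $\tilde v$ be the continuation of $v$ once counterclockwise around $x=0$. It follows that
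$$
\tilde v(1)=-2\pi i\,(1+\rho)\,S(\omega)S(-\omega). \tag{10}
$$
A counterclockwise circuit around $x=1$ acts as $R\mapsto R+2\pi iKR(1)v/(1+\rho)$, which is the identity plus a map of rank one. Hence
$$
\operatorname{tr}M=2\cos2\pi\theta+\frac{2\pi iK}{1+\rho}\,\tilde v(1)=2\cosh2\pi\rho\omega+4\pi^2K\,S(\omega)S(-\omega). \tag{11}
$$

Equating (8) and (11) gives
$$
\boxed{\frac{\pi^2}\nu J(w)J(-w)=\mathcal D:=\cosh\pi(\omega+k)\,\cosh\pi(\sigma\omega+k)+\frac{\pi^2\,l(l+1)}d\,S(\omega)S(-\omega).} \tag{12}
$$
This extends to all $w$ by analyticity, and to $\rho=0$ by continuity. If $w$ is on the quasinormal sheet, then $-w$ is on the physical sheet, and $J(-w)\ne0$ by (7). Thus **the QNFs are exactly the zeros of $\mathcal D$ on the quasinormal sheet, with the same multiplicities.**

#### 2. Cases $\kappa=0$ and $\lambda=-1$

For $\kappa=0$ the equation is hypergeometric [3], and Gauss's connection formula gives
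$$
J\propto\frac1{\Gamma\big(\frac12-i(\omega+k)\big)\,\Gamma\big(\frac12-i(\sigma\omega+k)\big)} .
$$
The zeros form two families, with $n=0,1,\dots$:
$$
w=-i(n+\tfrac12),\qquad\text{and}\qquad w^2+i\nu(n+\tfrac12)\,w+(1-\nu)\mu^2=0 . \tag{13}
$$
The first gives the frequencies $\omega=i(m^2-n^2-n)/(2n+1)$ of [3]. The second is not listed there.

For $\lambda=-1$ we have $\rho=0$ and $d=1$, and the recurrence gives
$$
S=\prod_{n\ge1}\Big(1+\frac\kappa{n^2}\Big)=\frac{\sinh\pi\sqrt\kappa}{\pi\sqrt\kappa}.
$$
Then $\mathcal D=\cosh^2\pi w+\sinh^2\pi\sqrt\kappa$. Its zeros with $\operatorname{Im}w<0$ are
$$
w=\pm\sqrt\kappa-i(n+\tfrac12),
$$
which reproduces the frequencies of [3] and checks (12).

We can now locate the reported instability. Since $\operatorname{Im}\omega=\frac12(1-\mu^2/|w|^2)\operatorname{Im}w$, the frequencies of [3] have $\operatorname{Im}\omega>0$ exactly when $|w|<\mu$. In that case
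$$
-\operatorname{Im}k=\tfrac12(n+\tfrac12)\big(1+\mu^2/|w|^2\big)>\tfrac12 ,
$$
so $R\sim y^{-1/2+ik}$ diverges at infinity. These roots are not on the physical sheet, and they also violate the Dirichlet condition imposed in [3].

#### 3. Case $\lambda=-2$

For the extremal black hole and $\kappa=0$, the variable $Z=1/(y-1)$ turns (2) into the Whittaker equation
$$
\partial_Z^2R+\Big(\omega^2+\frac{2\omega^2}Z+\frac{\omega^2-m^2}{Z^2}\Big)R=0 .
$$
For $w=-i(n+\frac12)$ and $n+\frac12>\mu$, it has the Laguerre solution
$$
R=e^{i\omega Z}Z^{1/2-ik}L_n^{(-2ik)}(-2i\omega Z).
$$
This solution is outgoing at infinity. Moreover $e^{-i\omega s}\propto e^{i\omega Z}Z^{i\omega}$ and $\frac12-ik=i\omega-n$, so $e^{i\omega s}R$ is a polynomial in $y-1$. The solution is therefore ingoing and smooth across the horizon. The extremal black hole thus has infinitely many quasinormal modes.

#### 4. Highly damped modes

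Let $l\ge1$ and $\lambda\neq-1$, and put $b=i\omega$. We first estimate $S(\omega)S(-\omega)$, uniformly for $\operatorname{Re}b\ge0$, by computing $\tilde v$ along a suitable loop.

*The loop.* Let $\zeta=\int_1^x(1-x')\,dx'/p(x')$. In the variable $X=x/(1-x)$,
$$
d\zeta=\frac{dX}{X(1+X)\big(1+(1+\rho)X\big)} .
$$
The three poles are real and distinct, and the rightmost is $X=0$, with residue $1$. By the Schwarz–Christoffel formula, $\zeta$ maps the upper half plane conformally onto a strip $-c<\operatorname{Im}\zeta<\pi$, with $c>0$, slit along $(-\infty,0]$. The tip of the slit is $x=1$. The line $\operatorname{Im}\zeta=\pi$ is the image of the real interval between $x=0$ and the next singular point to its left.

The preimage of the segment $[0,i\pi]$, together with its mirror image, is therefore a counterclockwise loop from $x=1$ to itself that encloses only $x=0$. On it $\zeta=i\tau$ with $0\le\tau\le2\pi$. At its two ends,
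$$
1-x\simeq e^{-i\pi/4}\sqrt{2(1+\rho)\tau},\qquad 1-x\simeq e^{i\pi/4}\sqrt{2(1+\rho)(2\pi-\tau)} . \tag{14}
$$

*The equation on the loop.* For $U=(1-x)^{1/2}R$, Eq. (9) becomes
$$
-\partial_\tau^2U+\mathcal V(\tau)U=\Theta^2U,\qquad\Theta=|\rho|\,b,
$$
$$
\mathcal V=\frac{\partial_\tau^2(1-x)^{1/2}}{(1-x)^{1/2}}-\frac{p}{(1-x)^2}\Big(\rho m^2+\frac K{1-x}\Big).
$$
The potential is independent of $\omega$ and smooth on $(0,2\pi)$. Near $\tau=0$ it equals $-3/(16\tau^2)+O(\tau^{-3/2})$, and it behaves in the same way near $2\pi$. Let $U_1\sim\tau^{3/4}$ and $U_2\sim(2\pi-\tau)^{3/4}$ be the recessive solutions at the two ends.

On $(0,\pi]$ we compare $U_1$ with $\Gamma(\frac54)(2/\Theta)^{1/4}\tau^{1/2}J_{1/4}(\Theta\tau)$, where $J_{1/4}$ is the Bessel function. Write $\hat\tau=\tau/(1+|\Theta|\tau)$. The standard Bessel bounds [14] are as follows:

- the comparison solution is $O(\hat\tau^{3/4}e^{|\operatorname{Im}\Theta|\tau})$;
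- the Volterra kernel is $O(\hat\tau^{3/4}\hat\tau'^{1/4}e^{|\operatorname{Im}\Theta|(\tau-\tau')})$ for $\tau'<\tau$;
- a $\tau$ derivative costs a factor $1/\hat\tau$ in either bound.

Each Volterra iteration thus gains a factor $\int_0^\pi\hat\tau\,\tau^{-3/2}d\tau=O(|\Theta|^{-1/2})$. At $\tau=\pi$ this gives
$$
U_1=\Gamma(\tfrac54)\Big(\frac2\Theta\Big)^{1/4}\Big(\frac2{\pi\Theta}\Big)^{1/2}\Big[\cos\Big(\Theta\tau-\frac{3\pi}8\Big)+O\big(|\Theta|^{-1/2}e^{\pi|\operatorname{Im}\Theta|}\big)\Big],
$$
together with the differentiated estimate. The same holds for $U_2$ with $\tau\to2\pi-\tau$. Hence
$$
U_1\partial_\tau U_2-U_2\partial_\tau U_1=\frac{\sqrt2\,\Gamma(\frac14)^2}{8\pi\sqrt\Theta}\Big[\sin\Big(2\pi\Theta-\frac{3\pi}4\Big)+O\big(|\Theta|^{-1/2}e^{2\pi|\operatorname{Im}\Theta|}\big)\Big]. \tag{15}
$$

By (14), $\tilde v$ corresponds to $e^{-3\pi i/8}(2+2\rho)^{3/4}U_1$. The local solution $v$ at the end of the loop corresponds to $e^{3\pi i/8}(2+2\rho)^{3/4}U_2$. So $\{\tilde v,v\}$ equals $-i(2+2\rho)^{3/2}$ times (15). By (10), it also equals $2\pi i(1+\rho)^2S(\omega)S(-\omega)$. Therefore
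$$
\mathcal D=\cos\pi a_1\cos\pi a_2+\frac\gamma{\sqrt b}\Big[\sin\Big(2\pi|\rho|b+\frac\pi4\Big)+O\big(|b|^{-1/2}e^{2\pi|\rho\operatorname{Im}b|}\big)\Big], \tag{16}
$$
where
$$
a_1=b+ik,\qquad a_2=\sigma b+ik,\qquad \gamma=\frac{\sqrt3\,\Gamma(\frac14)^2\,l(l+1)}{4\sqrt{|1-\lambda^2|}} . \tag{17}
$$

*The two towers.* On the quasinormal sheet, $ik=\sqrt{b^2+\mu^2}=b+O(1/b)$. Thus $a_1=2b+O(1/b)$ and $a_2=2b/\nu+O(1/b)$, while $a_2-a_1=2\rho b$ exactly. The large zeros of the first term in (16) are the real points at which $a_1$ or $a_2$ equals $n+\frac12$:
$$
b_n=\frac{2n+1}4+O(1/n),\qquad \tilde b_n=\frac{\nu(2n+1)}4+O(1/n). \tag{18}
$$
They correspond to the monopole frequencies (13).

Surround each such point $b_*$ by a disc of radius $Ab_*^{-1/4}$. For large $|b|$ outside these discs,
$$
|\cos\pi a_1\cos\pi a_2|\ge cA^2|b|^{-1/2}e^{2\pi(2+\rho)|\operatorname{Im}b|},
$$
with $c>0$ independent of $A$. Since $|\rho|<2+\rho$, this exceeds the second term of (16) when $A$ is large. Far enough out, each component of the union of discs contains at most one point of each tower. Rouché's theorem now shows that, **outside a bounded set, the QNFs correspond one to one, with multiplicity, to the points $-ib_n$ and $-i\tilde b_n$, and lie within $O(n^{-1/4})$ of them.**

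To refine this, define
$$
C^2=\frac{\nu\gamma}{4\sqrt2\,\pi^2}. \tag{19}
$$

*Separated points.* Suppose that, along a subsequence, a point of one tower stays a fixed distance from the other tower. Its disc then contains exactly one zero. That zero is real, because $\mathcal D$ is real for real $b$. Expanding (16) to first order gives, for the two towers respectively,
$$
b=b_n-\frac{2\pi C^2}{\nu\sqrt{b_n}}\big[\operatorname{sgn}\rho+\cot2\pi\rho b_n\big]+O(1/n), \tag{20}
$$
$$
b=\tilde b_n+\frac{2\pi C^2}{\sqrt{\tilde b_n}}\big[\operatorname{sgn}\rho+\cot2\pi\rho\tilde b_n\big]+O(1/n). \tag{21}
$$
These modes are simple and purely damped.

*Colliding points.* Suppose instead that $\varepsilon=(b_n-\tilde b_{n'})/2\to0$ along a sequence of pairs. At the two associated zeros,
$$
\cos\pi a_1\cos\pi a_2=(-1)^{n+n'}\frac{4\pi^2}\nu(b-b_n)(b-\tilde b_{n'})\big(1+o(1)\big).
$$
Also $2\pi\rho b=\pi(n'-n)+o(1)$, so the sine in (16) equals $(-1)^{n+n'}/\sqrt2+o(1)$. The signs cancel, and
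$$
(b-b_n)(b-\tilde b_{n'})=-C^2b_n^{-1/2}\big(1+o(1)\big). \tag{22}
$$
Since $\operatorname{Re}\omega=\operatorname{Im}b$, completing the square gives
$$
(\operatorname{Re}\omega)^2=\max\big\{0,\;C^2b_n^{-1/2}-\varepsilon^2\big\}+o(n^{-1/2}). \tag{23}
$$
Sufficiently close pairs therefore leave the imaginary axis.

*When collisions occur.* By (18), $8\varepsilon=(2n+1)-\nu(2n'+1)+O(1/n)$.

- If $\nu=P/Q$ in lowest terms with $P$ or $Q$ even, then $Q(2n+1)-P(2n'+1)$ is odd. The towers stay a fixed distance apart.
- If $P$ and $Q$ are both odd, that integer vanishes infinitely often.
- If $\nu$ is irrational, take consecutive continued-fraction convergents $P_j/Q_j$ and $P_{j+1}/Q_{j+1}$. Their determinant is $\pm1$, so one of the vectors $(P_j,Q_j)$, $(P_{j+1},Q_{j+1})$ and their sum has both entries odd. That vector satisfies $|P-\nu Q|\le2/Q$.

In the last two cases $\varepsilon=O(1/n)$ for infinitely many pairs. Conversely, by (20) and (21), any unbounded sequence of oscillating modes must have $\varepsilon\to0$, so (23) bounds its real parts. We have proved the following dichotomy.

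> Let $l\ge1$, $m^2\ge-1/4$, $-2<\lambda<1$ and $\lambda\ne-1$. If $4\pi T$ is rational with even reduced numerator or denominator, all but finitely many QNFs are simple and purely imaginary. For every other temperature, infinitely many QNFs have nonzero real part, and
> $$\limsup_{|\omega|\to\infty}\,|\operatorname{Im}\omega|^{1/4}\,|\operatorname{Re}\omega|=C . \tag{24}$$

For example, $\lambda=0$ has $\nu=2$ and is of the first kind, while $\lambda=1/\sqrt7$ has $\nu=3$ and is of the second. The constant $C$ does not depend on $m$.

### C. Late-time behavior

Assume (6) and $\lambda>-2$. Take real, smooth data $\psi=u_0/r$ and $\partial_t\psi=u_1/r$ at $t=0$, compactly supported outside the horizon. To sum over multipoles we need the following estimate.

> For each compact interval $I$ and each $j\ge0$ there is an $N$ such that, for all $l$ and all $w\in\mathcal C$,
> $$\|\partial_w^jG\|_{L^2(I)\to H^1(I)}\lesssim(1+l+|\omega|)^N. \tag{25}$$

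For fixed $l$ this follows from (7) and Cauchy's estimates. Indeed, $V_l$ approaches its limits exponentially, so $G=O(1/|\omega|)$ on $I\times I$ for large $|\omega|$ in a half plane $\operatorname{Im}\omega>-c$. It remains to treat large $l$.

*Real frequencies.* We use a Morawetz multiplier, as in [15]. Write $V_l=\kappa F+V_0$ with $F=f/y$. As a function of $1/y$, $F$ is a polynomial with simple real roots, of which $0$ and $1/y_+$ are consecutive. It therefore has exactly one critical point on $[0,1/y_+]$, an interior nondegenerate maximum. Also $d(1/y)/ds=-F$. For large $l$ it follows that $V_l$ has a unique critical point $s_l$, which stays bounded, and that
$$
-\operatorname{sgn}(s-s_l)\,V_l'\ge c\kappa F\min\{1,|s-s_l|\}.
$$

Let $g=\tanh a(s-s_l)$ with $2a=\max\{1,\nu\}$. Then $|g'''|\lesssim F$, and $g'''\le-a^3$ near $s_l$. Hence $-gV_l'-g'''/2\ge cF$ for large $l$.

Let $u=Gq$ with $q$ compactly supported, and define
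$$
E=g\big(|u'|^2+(\omega^2-V_l)|u|^2\big)+g'\operatorname{Re}(\bar uu')-\tfrac12g''|u|^2 .
$$
Using $(H_l-\omega^2)u=q$, we find
$$
E'=2g'|u'|^2-\big(gV_l'+\tfrac12g'''\big)|u|^2-\operatorname{Re}\big[(2g\bar u'+g'\bar u)\,q\big].
$$
Let $c_h$ and $c_\infty$ be the amplitudes of $u$ at the two ends. Conservation of flux gives $\omega|c_h|^2+\operatorname{Re}k\,|c_\infty|^2=-\operatorname{Im}\int\bar uq$. Therefore
$$
E(\infty)-E(-\infty)=2\omega^2|c_h|^2+2(\operatorname{Re}k)^2|c_\infty|^2\le2|\omega|\int|uq| ,
$$
and so
$$
\int\big(g'|u'|^2+F|u|^2\big)\lesssim(1+|\omega|)\int|q|\,\big(|u|+|u'|\big). \tag{26}
$$
Take $I_l=[-L,L]$ with $L=2\ln\kappa/\min\{1,\nu\}$. On $I_l$ both weights exceed a fixed negative power of $\kappa$. Thus $G:L^2(I_l)\to H^1(I_l)$ is polynomially bounded in $l$ and $\omega$, for real $\omega$.

*Derivatives.* Beyond $\pm L$, the potential differs from its limit by $O(\kappa^{-1})$, with exponential decay. Volterra iteration shows that $u_\infty'/u_\infty-ik$ at $L$, and $u_h'/u_h+i\omega$ at $-L$, are holomorphic and uniformly bounded for $\operatorname{Im}k>-1/8$ and $\operatorname{Im}\omega>-\nu/8$.

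On $I_l$, $G$ is the inverse of the Robin problem defined by these logarithmic derivatives. Let $B_w:H^1(I_l)\to H^1(I_l)^*$ be the operator of that problem. For $w\in\mathcal C$ and $\Lambda$ a large multiple of $\kappa+\omega^2$, the operator $B_w+\Lambda$ is coercive, and
$$
B_w^{-1}=(B_w+\Lambda)^{-1}+\Lambda\,G\,(B_w+\Lambda)^{-1}.
$$
So $B_w^{-1}$ is polynomially bounded. Since $\|B_{w'}-B_w\|\lesssim(1+|\omega|)\,|w'-w|$ for $w'$ near $w$, a Neumann series extends this bound to a complex disc of polynomially small radius about $w$. Cauchy's estimates now give (25).

*Fourier inversion.* Let $\chi(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then $\chi r\psi$ solves the wave equation with a smooth, compactly supported source $q$. Its Fourier transform in time is $\sum_{l,j}Y_{lj}\,G\hat q_{lj}$. Here $\hat q_{lj}$ is entire in $\omega$ and decays, with its derivatives, faster than any power of $l+|\omega|$ in horizontal strips.

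For each $l$ we move the inversion contour down to $\mathcal C$, using (7). By (25), the sum and all its $w$ derivatives converge uniformly on $\mathcal C$ and decay rapidly. The transform is thus smooth in $\omega$, except at $\pm\mu$, where it has a differentiable asymptotic expansion in powers of $k$. For $\mu=0$ it is smooth everywhere, and $\psi$ decays faster than any power of $t$.

For $\mu>0$ we extract the threshold term, following [16]. At $w=\mu$, the function $\partial_k(u_\infty/W)$ solves the radial equation and has zero Wronskian with $u_h$, so it is a multiple of $u_h$. Since $u_\infty\to1$ and $\partial_ku_\infty\simeq is$, the multiple is $i/W^2$. Hence
$$
G=G|_{k=0}+ik\,e_l(s)e_l(s')+O(k^2),\qquad e_l=\frac{u_h}W\Big|_{w=\mu}.
$$
Here $e_l$ is the ingoing solution at $\omega=\mu$, normalized by $e_l'(+\infty)=1$. Green's identity gives $\int e_l\,\hat q_{lj}(\mu)\,ds=\int e_l\,(u_1-i\mu u_0)_{lj}\,ds$.

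Even powers of $k$ are smooth in $\omega$. The term $k\simeq\sqrt{2\mu}\,(\omega-\mu+i0)^{1/2}$ has inverse transform $-\sqrt{\mu/2\pi}\,e^{i\pi/4}e^{-i\mu t}t^{-3/2}$. Higher odd powers contribute $O(t^{-5/2})$, and the remainder after order $k^6$ is $C^3$ in $\omega$. The point $\omega=-\mu$ gives the complex conjugate. Therefore, uniformly on compact subsets of the exterior,
$$
\boxed{\psi=\sqrt{\frac{2\mu}\pi}\;t^{-3/2}\operatorname{Re}\big[e^{-i(\mu t+\pi/4)}\mathcal A\big]+O(t^{-5/2}),\qquad \mathcal A=\frac1r\sum_{l,j}Y_{lj}\,e_l\int e_l\,(u_1-i\mu u_0)_{lj}\,ds .} \tag{27}
$$
The amplitude vanishes identically only if all of these integrals vanish, so the rate is sharp. Even the massless minimally coupled field has this tail, with $\mu=1/2$.

## IV. Reflection and transmission coefficients

Let $\xi=0$, $m^2\ge-1/4$, $\lambda>-2$ and $\omega>\mu$. In the notation of Sec. III B, the incident flux is $k|A_+|^2$ and the absorbed flux is $\omega$. The transmission coefficient is thus $\mathfrak T_l=4\omega k/|W|^2$. For real $w$ we have $J(-w)=\overline{J(w)}$ and $S(-\omega)=\overline{S(\omega)}$, so (12) gives
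$$
\boxed{\mathfrak T_l=\frac{\sinh(2\pi k)\,\sinh(2\pi\omega/\nu)}{\cosh\pi(\omega+k)\,\cosh\pi(\sigma\omega+k)+\pi^2\,l(l+1)\,|S(\omega)|^2/d}.} \tag{28}
$$
The reflection coefficient is $1-\mathfrak T_l$, and the absorption cross section in the convention of [3] is $\mathfrak T_l/\omega$.

The function $S$ has no zeros for real $\omega\ne0$. For $\rho=0$ this is clear from the product formula. For $\rho\neq0$, a zero would give $\varphi_+(1)=\varphi_-(1)=0$. Both solutions would then be multiples of $v$, contradicting $\{\varphi_+,\varphi_-\}=-2\theta\ne0$. Hence
$$
\mathfrak T_l<\mathfrak T_0\qquad\text{for all } l\ge1 \text{ and all } \omega>\mu .
$$
Absorption therefore depends on the angular momentum at every frequency.

The estimate (16) also holds for real $\omega$. For $\lambda\ne-1$ and $\omega\to\infty$ it gives
$$
1-\mathfrak T_l=2\exp\Big(-\frac{4\pi\omega}{\max\{1,\nu\}}\Big)\Big[1+\frac\gamma{\sqrt\omega}+O(1/\omega)\Big],
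$$
with $\gamma$ as in (17).

## V. Conclusions

We have extended the analytical results of [3] from two special cases to every multipole of every nonextremal $z=0$ Lifshitz black hole. For minimal coupling, one explicit function determines both the QNFs and the greybody factors. It also determines all highly damped modes. These form two towers, whose collisions produce oscillating modes with real parts of order at most $n^{-1/4}$. Apart from the solvable case $\lambda=-1$, infinitely many such modes occur for each $l\ge1$ unless $4\pi\ell T$ is rational with even reduced numerator or denominator.

The whole family is stable exactly when $\xi\ge0$ and $m^2\ell^2\ge\frac32\xi-\frac14$. The growing modes reported earlier diverge at infinity and are not part of the physical spectrum. For nonextremal black holes, generic perturbations decay as $t^{-3/2}$ when the mass bound is strict. When it is saturated, as for the conformal field, they decay faster than any power.

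All results concern test fields. The low overtones are given as zeros of (12), not in closed form. For the extremal black hole we have established the stability criterion and an infinite family of monopole modes, while its higher multipoles and its decay law remain open.
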